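\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\VNPnc}{\mathsf{VNP}_{\mathrm{nc}}}
\DeclareMathOperator{\brk}{brk}

\title{An Optimal Lower Bound for Noncommutative Circuits}
\author{Claude}
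\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a family in noncommutative $\VNP$, of degree $d$ in $n$ variables, that requires fan-in 2 noncommutative circuits of size at least $n^d$. This is optimal including the leading constant, since size $(1+o(1))n^d$ suffices for every homogeneous polynomial of degree $d$. The family also requires more than $n^{d/2}-n$ product gates, which is optimal up to a constant factor for even $d\ge4$. The bounds hold in characteristic zero for all $d=O(\sqrt{\log n/\log\log n})$. In this range they improve on the $\Omega(nd)$ bound of Shastri and Willumsgaard \cite{SW26} and on the $n^{\Omega(d)}$ bound of Raz \cite{Raz26b}. Unlike their polynomials, ours has coefficients other than $0$ and $1$.

The proof makes the classical parameter counting argument work for a polynomial defined from only $\mathrm{poly}(n)$ constants. Its one deep ingredient is the Euclidean pricing theorem of OpenAI.
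\end{abstract}

\section{Introduction}

A noncommutative arithmetic circuit builds a polynomial out of variables and field elements by additions and ordered multiplications. Its size is the number of its vertices. A homogeneous polynomial of degree $d$ in $n$ noncommuting variables has $n^d$ coefficients, and counting parameters shows that almost all such polynomials need size about $n^d$. The central problem of the area is to get close to this bound for an explicit polynomial.

For a long time the best bounds for general circuits were $\Omega(n\log d)$ \cite{Str73,BS83} and $\Omega(d\log n)$. The latter is a consequence of Nisan's exponential bound for formulas \cite{Nis91}. Hrube\v{s}, Wigderson and Yehudayoff \cite{HWY11} and Carmosino, Impagliazzo, Lovett and Mihajlin \cite{CILM18} showed that suitable polynomial bounds in constant degree would amplify to exponential ones, which drew attention to low degree. Earlier this year Raz \cite{Raz26a} proved a bound of $\Omega(d\sqrt n)$, and Shastri and Willumsgaard determined the complexity of the palindrome polynomial
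\[
\Pal_{n,d}=\sum_{w\in[n]^d}x_{w_1}\cdots x_{w_d}\,y_{w_d}\cdots y_{w_1}
\]
up to a constant factor.

\begin{theorem}[\cite{SW26}]\label{thm:sw}
The polynomial $\Pal_{n,d}$ requires $\Omega(nd)$ product gates, and hence size $\Omega(nd)$.
\end{theorem}

In November, Anthropic and OpenAI announced superpolynomial lower bounds for commutative circuits (see the account in \cite{Raz26b}). Raz used OpenAI's technique \cite{OAI26} to prove the following. He reports that Liu and Sra had independently obtained exponential bounds before him.

\begin{theorem}[\cite{Raz26b}]\label{thm:raz}
For $n\ge2$ and even $d$, over every field, the lifted identity polynomial $\sum_{w\in[n]^{d/2}}(x_{w_1}\cdots x_{w_{d/2}})^2$ requires size $n^{\Omega(d)}$.
\end{theorem}

The estimates in \cite{Raz26b} give $n^{d/6}/\mathrm{poly}(d)$. No analysis of this polynomial can pass the square root of the counting bound, because it has circuits of size $O(n^{d/2})$. Nisan's rank argument stops at the same place, even for formulas.

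We reach the counting bound itself. Our polynomial is explicit in Valiant's sense: it belongs to $\VNPnc$, the noncommutative version of $\VNP$ \cite{HWY10}, which is recalled in Definition~\ref{def:vnp}.

\begin{theorem}\label{thm:intro}
Let $\F$ have characteristic zero, and let $2\le d=d(n)=O(\sqrt{\log n/\log\log n})$. There is a family $(f_n)$ in $\VNPnc$, with $f_n\in\F\langle x_1,\dots,x_n\rangle$ homogeneous of degree $d$, such that each fan-in 2 noncommutative circuit for $f_n$ has
\begin{enumerate}
\item size at least $n^d$, and
\item more than $n^{d/2}-n$ product gates, however many sum gates it uses.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:upper}, every homogeneous polynomial of degree $d$ has a circuit of size at most $n^d+3n^{\lceil d/2\rceil}$ with at most $3n^{\lceil d/2\rceil}$ product gates. So no such polynomial, explicit or not, needs a larger circuit than $f_n$ by more than a factor $1+O(1/n)$.

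The construction and both lower bounds work for all $n,d\ge2$ (Theorem~\ref{thm:main}). The restriction on $d$ only ensures that the description of $f_n$ has size polynomial in $n$. For constant $d$, where membership in $\VNPnc$ is automatic, the construction obtains maximal hardness from $n^{o(1)}$ constants instead of $n^d$.

\subsection{Comparison with recent work}

Theorem~\ref{thm:intro} gives up two things for its optimal bound. First, Theorems~\ref{thm:sw} and~\ref{thm:raz} allow every field and arbitrarily large degree. Second, their polynomials have coefficients in $\{0,1\}$ that are computable in polynomial time. Ours is obtained from such a polynomial by fixing $\mathrm{poly}(n)$ of its variables to field elements, as Valiant's definition permits. Over $\R$ or $\C$ we name these elements. Over other fields of characteristic zero we prove that suitable integers exist.

Like Raz, we rely on the Euclidean pricing theorem \cite{OAI26}. He applies it to the coefficient tensor of the noncommutative polynomial. We apply it to an auxiliary tensor of much higher order, whose evaluations are our coefficients. What we need from it is a lower bound on sums of products across balanced partitions (Theorem~\ref{thm:brk}). Bounds of this kind underlie the commutative results of \cite{OAI26,NW26}. We prove the form we use and claim no novelty for it. The quadratic weights in that proof go back to Strassen \cite{Str87}, and their use in Lemma~\ref{lem:label} is modelled on a step in OpenAI's work on matrix multiplication \cite{OAI26mm}.

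Our contribution is the passage from this rank bound, whose exponent is far from optimal, to a circuit bound with no loss. It follows the outline of Raz's elusive functions \cite{Raz10}, and the coefficients are the outputs of a generator in the style of Nisan and Wigderson \cite{NW94} and Kabanets and Impagliazzo \cite{KI04}. The usual analysis of that generator would need a small circuit for an equation satisfied by all easy polynomials. We avoid such an equation by a single linearization step, in the spirit of the Newton iteration in \cite{GKSS19}.

\subsection{Future work}

The ideal statement is Theorem~\ref{thm:intro} for all $d\le\mathrm{poly}(n)$, over every field, with polynomial time computable coefficients in $\{0,1\}$. We do not prove it. Section~\ref{sec:higher} explains one obstacle. Any bound of the form $n^{(1/2+\varepsilon)d}$ implies a bound of $n^{\Omega(d)}$ for \emph{commutative} circuits. So reaching $d=\log n$ would already improve the best commutative bound reported in \cite{Raz26b}, which is $n^{\Omega(\log n/(\log\log n)^2)}$.

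\section{Proof idea and notation}

Put $N=n^d$. A circuit of size less than $N$ has fewer than $N$ essential scalars. The coefficient vector of its output is therefore $\Gamma(u)$, where $\Gamma:\C^s\to\C^N$ is an easily computed polynomial map with $s<N$. This is impossible if the $N$ coefficients are algebraically independent. We can afford only a few algebraically independent numbers $\zeta$, so we take as coefficients the values $G_c(\zeta)$ of one hard multilinear form of degree $2k$ on $N$ subsets of them with small overlaps.

Suppose that $\Gamma(u)=G(\zeta)$. By algebraic independence, this identity survives an infinitesimal perturbation of the numbers in one subset. The scalars $u$ then become polynomials of degree up to $2k$ in the infinitesimals, and we have no control over them. However, their terms of degree above $k$ enter the identity only linearly, through the Jacobian of $\Gamma$. Since $s<N$, a vector in the left kernel of the Jacobian removes all these terms at once. What remains computes the hard form from polynomials of degree at most $k$ with $\mathrm{poly}(N)$ multiplications. The pricing theorem rules this out.

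Logarithms are to base 2. For $w\in[n]^d$ we write $x_w=x_{w_1}\cdots x_{w_d}$. We use the circuit model of \cite{SW26}.

\begin{definition}[Circuit model]
A circuit is a directed acyclic graph in which each leaf carries a variable or a field element, and each other vertex is a sum gate or a product gate with two ordered inputs. An edge may multiply the value it carries by a field element at no cost. The size is the number of vertices.
\end{definition}

\begin{lemma}\label{lem:upper}
For $n,d\ge2$, every homogeneous polynomial of degree $d$ in $n$ variables has a circuit of size at most $n^d+3n^{\lceil d/2\rceil}$ with at most $3n^{\lceil d/2\rceil}$ product gates.
\end{lemma}

\begin{proof}
Compute all monomials of degree at most $\lceil d/2\rceil$, using fewer than $2n^{\lceil d/2\rceil}$ vertices. Write the polynomial as $\sum_v x_v\bigl(\sum_w c_{vw}x_w\bigr)$ with $|v|=\lfloor d/2\rfloor$ and $|w|=\lceil d/2\rceil$. This takes $n^d-1$ sum gates and $n^{\lfloor d/2\rfloor}$ further product gates.
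\end{proof}

\begin{definition}\label{def:vnp}
A polynomial $f(X)$ is \emph{$t$-definable} if $f(X)=\sum_{e\in\{0,1\}^r}g(X,e)$, where $r\le t$ and $g$ is a noncommutative polynomial of degree at most $t$ with a circuit of size at most $t$. A family $(f_n)$ is in $\VNPnc$ if $f_n$ is $\mathrm{poly}(n)$-definable.
\end{definition}

Let $T\in V_1\otimes\cdots\otimes V_{2k}$ be a tensor and let $J\subseteq[2k]$. The rank of $T$ \emph{across $J$} is its rank as a matrix with row indices from the factors in $J$ and column indices from the others. We call $J$ \emph{balanced} if $k/2<|J|\le k$.

\begin{definition}
The \emph{balanced rank} $\brk(T)$ is the least $r$ such that $T=\sum_{J\text{ balanced}}T_J$, where each $T_J$ has rank at most $r$ across $J$.
\end{definition}

We work over $\C$ until Section~\ref{sec:integer}.

\section{Construction of the polynomial}\label{sec:construction}

Let $k\ge2$, let $p$ be a prime with $2k<p<4k$, and let $M\ge p$ be a power of $p$. Let $B$ be the $k\times k$ integer matrix with $B_{ij}\in\{1,\dots,p-1\}$ and $(i+j)B_{ij}\equiv1\pmod p$. Define two subsets of $\Z^{2k}$, each of size $M^k$:
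\[
A=\bigl\{(v,Bv): v\in\{0,\dots,M-1\}^k\bigr\},\qquad
A'=\bigl\{(-B^{\mathsf T}v,v): v\in\{0,\dots,M-1\}^k\bigr\}.
\]
Every vector of $A$ is orthogonal to every vector of $A'$. All coordinates of vectors in $A$, $A'$ and $A+A'$ lie in $I=\Z\cap[-kpM,2kpM)$. Put $Q=|I|\le12k^2M$.

\begin{claim}\label{claim:mds}
A vector of $A$ is determined by the residues modulo $M$ of any $k$ of its coordinates. The same holds for $A'$.
\end{claim}

\begin{proof}
Modulo $p$, the matrix $B$ is a Cauchy matrix, so all its minors are nonzero. The map from $v$ to $k$ chosen coordinates has determinant $\pm1$ or $\pm$ a minor of $B$. Hence it is invertible modulo $M$.
\end{proof}

Let $T_A\in(\C^I)^{\otimes2k}$ be the tensor with entry $1$ on $A$ and $0$ elsewhere. Take $\ell=2kQ^2$ commuting variables $z_{j,\alpha,\beta}$, with $j\in[2k]$ and $\alpha,\beta\in I$. For $c\in A$ put
\[
G_c(z)=\sum_{a\in A}\ \prod_{j=1}^{2k}z_{j,c_j,a_j}.
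\]
Thus $G_c$ is the multilinear form of $T_A$, and $c_j$ selects which block of variables is used as its $j$-th argument.

We now fix the parameters. Let $c_0\ge2$ be the absolute integer constant of Theorem~\ref{thm:brk}. Given $n,d\ge2$ and $N=n^d$, let
\[
k=\max\bigl\{c_0,\ \lceil(\log N/\log\log N)^{2/3}\rceil\bigr\},
\]
and let $M$ be the least power of $p$ such that
\begin{equation}\label{eq:param}
\log M\ge c_0k\log k\qquad\text{and}\qquad M^{\sqrt k/20}\ge N^5 .
\end{equation}
Then $N\le M^k$, and
\begin{equation}\label{eq:M}
\log M=O\bigl((\log N)^{2/3}(\log\log N)^{1/3}\bigr).
\end{equation}
Number the words $w\in[n]^d$ lexicographically, starting from $0$. Let $v(w)$ be the vector of the $k$ base-$M$ digits of the number of $w$, and let $c(w)=(v(w),Bv(w))\in A$. The vectors $c(w)$ are distinct.

\begin{definition}
For a vector $\zeta$ of $\ell$ field elements, let
\[
f^{\zeta}_{n,d}=\sum_{w\in[n]^d}G_{c(w)}(\zeta)\,x_w .
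\]
\end{definition}

\begin{lemma}\label{lem:definable}
For every $\zeta$, the polynomial $f^\zeta_{n,d}$ is $\mathrm{poly}(n,d,M)$-definable.
\end{lemma}

\begin{proof}
This is the argument of Valiant's criterion. Take Boolean variables $e_{j,\alpha,\beta}$ and $e'_{i,m}$, where $i\in[d]$ and $m\in[n]$. Encode a pair $(w,a)\in[n]^d\times A$ by setting exactly the variables $e_{j,c(w)_j,a_j}$ and $e'_{i,w_i}$ to $1$. A Boolean circuit of size $\mathrm{poly}(n,d,M)$ recognizes the valid encodings. Introduce one more Boolean variable for each of its gates, and call these $e''$. Let $\chi(e,e',e'')$ be the product of the output variable and of constant size polynomials testing that each gate has the correct value. Then $\sum_{e''}\chi$ is $1$ on valid encodings and $0$ elsewhere, so
\[
f^\zeta_{n,d}=\sum_{e,e',e''}\chi(e,e',e'')\prod_{j=1}^{2k}\Bigl(\sum_{\alpha,\beta}\zeta_{j,\alpha,\beta}\,e_{j,\alpha,\beta}\Bigr)\prod_{i=1}^d\Bigl(\sum_m e'_{i,m}x_m\Bigr).
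\]
The summand is a formula of size $\mathrm{poly}(n,d,M)$.
\end{proof}

\section{Prices and balanced rank}

In this section we bound $\brk(T_A)$ from below. A \emph{placed tensor} is a complex tensor in which every index is assigned a point of $\R^D$, called its \emph{site}. Indices at the same site are read together as one index, and a site with a one-dimensional factor may be added or dropped. A \emph{local map} applies a linear map to the factor at each site. In particular, a site may relabel or discard values of its index. For a finite nonempty $K\subseteq\R^D$ let
\[
\delta(K)=\sqrt{2\pi}\;\E\max_{y\in K}\langle g,y\rangle,
\]
where $g$ is a standard Gaussian vector. We use the pricing theorem as it is stated in \cite[Section 4.3, Theorem 2]{Raz26b}.

\begin{theorem}[Euclidean pricing \cite{OAI26}]\label{thm:price}
For each $D\ge1$ there is a function $H$ on placed tensors, called the price, which is $-\infty$ on zero tensors, is finite and nonnegative on the others, and has the following properties.
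\begin{enumerate}
\item[(P1)] $H(T\otimes T')=H(T)+H(T')$.
\item[(P2)] Local maps do not increase $H$.
\item[(P3)] The diagonal tensor $\sum_{i=1}^q e_i\otimes\cdots\otimes e_i$, with one index at each point of $K$, has price $\delta(K)\log q$. For $K=\{y,y'\}$ it is called a wire of dimension $q$, and its price is $\|y-y'\|\log q$.
\item[(P4)] If $T_1,\dots,T_m$ have the same format and placement, with set of sites $K$, then $H(\sum_iT_i)\le\max_iH(T_i)+\delta(K)\log m$.
\item[(P5)] For a fixed format and placement, each set $\{T:H(T)\le b\}$ is Zariski closed.
\end{enumerate}
\end{theorem}

\begin{claim}\label{claim:degen}
Suppose that each site assigns an integer weight to each value of its index, and that the total weight $\omega$ is nonnegative on the support of $T$. Then replacing the entries with $\omega>0$ by zero does not increase the price.
\end{claim}

\begin{proof}
Multiply each entry in the support by $t^\omega$. The result is polynomial in $t$, and for $t\neq0$ it is the image of $T$ under a local map. By (P2) and (P5), its price at $t=0$ is at most $H(T)$.
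\end{proof}

Let $h$ be a function on the support of $T$. A site \emph{knows} $h$ if $h$ is determined by the index at that site. To \emph{give} $h$ to a point $y$ is to add an index at $y$ that is constrained to equal $h$. If $y$ already knows $h$, this leaves the price unchanged, by (P2).

\begin{lemma}\label{lem:label}
Suppose that $h$ takes at most $q$ values and is known to every site in a nonempty set $K$. Giving $h$ to a point $y$ raises the price by at most $(\delta(K\cup\{y\})-\delta(K))\log q$.
\end{lemma}

\begin{proof}
For a finite nonempty set $Y$ of sites, let $\Sigma_Y(m)$ be the indicator tensor of the integer vectors $u\in[-m,m]^Y$ with sum $0$. We first show that
\begin{equation}\label{eq:sigma}
H(\Sigma_Y(m))=\delta(Y)\log m+O_Y(1).
\end{equation}
Let $Z_Y(m)$ be the indicator tensor of the $u\in\{0,\dots,m-1\}^Y$ whose sum is divisible by $m$. The Fourier transform at each site makes it diagonal, so its price is $\delta(Y)\log m$. Reducing indices modulo $2|Y|m+1$ shows that $\Sigma_Y(m)$ is a subtensor of $Z_Y(2|Y|m+1)$. Conversely, $Z_Y(m)$ is the sum of the indicator tensors of $\sum u=im$, for $0\le i<|Y|$. Each of these becomes a subtensor of $\Sigma_Y(m)$ when $i$ of the sites subtract $m$ from their index. Now (P2) and (P4) give \eqref{eq:sigma}.

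We may assume that $y\notin K$ and that $h$ has values in $\{0,\dots,q-1\}$. Let $T$ and $T'$ be the tensors before and after giving $h$ to $y$. Start from $T\otimes\Sigma_{K\cup\{y\}}(2q)$, and let one site $x_0\in K$ add $h$ to its new index. Call the new indices $u_x$ for $x\in K$, and $h'$ at $y$. Keep only the values with $|u_x|\le q$ and $0\le h'<q$. These local maps produce $T$ multiplied by the indicator of $\sum_{x\in K}u_x=h-h'$.

Use the weight $h'^2$ at $y$, the weight $2hu_x$ at each $x\in K$, and an additional weight $-h^2$ at $x_0$. The total on the support is
\[
h'^2+2h(h-h')-h^2=(h-h')^2 .
\]
The entries of weight zero form $T'\otimes\Sigma_K(q)$. By Claim~\ref{claim:degen} and \eqref{eq:sigma},
\[
H(T')\le H(T)+(\delta(K\cup\{y\})-\delta(K))\log q+O_{K,y}(1).
\]
Apply this to $T^{\otimes r}$ and the tuple of the $r$ values of $h$, divide by $r$, and let $r\to\infty$.
\end{proof}

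From now on $D=2k$, and the $j$-th index of $T_A$ is placed at the standard basis vector $e_j$. Let $T_A^+$ be obtained from $T_A$ by giving the whole vector $a\in A$ to the origin. Define $T_{A'}^+$ in the same way.

\begin{lemma}\label{lem:plus}
If $k$ exceeds an absolute constant, then $H(T_A^+)$ and $H(T_{A'}^+)$ are both at least $(2k-\frac25)\log M$.
\end{lemma}

\begin{proof}
We treat $A$. The argument uses only Claim~\ref{claim:mds} and $|A|=M^k$, so it also applies to $A'$. Let $\mu$ be the measure on pairs $(g,t)\in\R^{2k}\times(0,\infty)$ equal to $\sqrt{2\pi}$ times the product of Gaussian and Lebesgue measure. If $0\in K$, then
\begin{equation}\label{eq:crofton}
\delta(K)=\mu\{(g,t):\langle g,y\rangle>t\text{ for some }y\in K\}.
\end{equation}
Let $\nu(g,t)$ be the number of $j$ with $g_j>t$.

\textbf{Spreading the vector over a grid.}
Fix an integer $m\ge1$. List the points of $\frac1m\Z^{2k}$ in the closed unit ball as $y_0=0,y_1,\dots,y_r$, in order of nondecreasing norm. They include every $e_j$. Put $K_i=\{y_0,\dots,y_i\}$. Let $\Omega_i$ be the set of $(g,t)$ for which $y_i$ is the first listed point with $\langle g,y_i\rangle>t$. Let $J_i$ be the set of positions of the $k$ largest coordinates of $y_i$, with ties broken arbitrarily.

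Suppose that every site of $K_{i-1}$ knows $a$, as is true for $i=1$. For each $j\in J_i$, the residue $a_j\bmod M$ is known on $K_{i-1}\cup\{e_j\}$, and we give it to $y_i$. By Lemma~\ref{lem:label} and \eqref{eq:crofton}, this raises the price by at most
\[
\mu\{(g,t)\in\Omega_i:g_j\le t\}\cdot\log M .
\]
After these $k$ steps, $y_i$ knows $a$ by Claim~\ref{claim:mds}. At the end every site knows $a$, so the tensor is diagonal up to relabeling. Its price is $k\delta(K_r)\log M=\sum_ik\mu(\Omega_i)\log M$. Subtracting the increases, we get
\[
\frac{H(T_A^+)}{\log M}\ \ge\ \sum_{i=1}^r\int_{\Omega_i}\bigl|\{j\in J_i:g_j>t\}\bigr|\,d\mu .
\]
Now let $m\to\infty$. Fix $g$ with distinct coordinates, and $0<t<\|g\|$. The first listed point with $\langle g,y\rangle>t$ converges to $tg/\|g\|^2$, the unique point of least norm with $\langle g,y\rangle\ge t$. So the corresponding set $J_i$ eventually consists of the positions of the $k$ largest coordinates of $g$, and the integrand equals $\min(k,\nu)$. For $t\ge\|g\|$ we have $\nu=0$. Since $\int\nu\,d\mu=2k$, Fatou's lemma gives
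\begin{equation}\label{eq:fatou}
\frac{H(T_A^+)}{\log M}\ \ge\ \int\min(k,\nu)\,d\mu=2k-\int(\nu-k)_+\,d\mu .
\end{equation}

\textbf{Estimating the last integral.}
For fixed $t$, the variable $\nu$ is binomial with parameters $2k$ and $\theta(t)=\Pr[g_1>t]<\frac12$. For a binomial variable $\beta$ with parameters $2k$ and $\theta$, put $\psi(\theta)=\E(\beta-k)_+$. Then $\E|\beta-k|=k-2k\theta+2\psi(\theta)$. If $\theta$ is itself uniform in $[0,1]$, then $\beta$ is uniform on $\{0,\dots,2k\}$. By the symmetry $\theta\mapsto1-\theta$,
\[
\frac{k(k+1)}{2k+1}=2\int_0^{1/2}\bigl(k-2k\theta+2\psi(\theta)\bigr)\,d\theta=\frac k2+4\int_0^{1/2}\psi(\theta)\,d\theta .
\]
Hence $\int_0^{1/2}\psi<\frac1{16}$. As $|\theta'(t)|=e^{-t^2/2}/\sqrt{2\pi}$, the range $t\le\frac1{10}$ contributes at most $2\pi e^{1/200}/16<0.395$ to the last integral in \eqref{eq:fatou}.

For $t\ge\frac1{10}$ we have $4\theta(1-\theta)\le\rho$ for an absolute constant $\rho<1$. There
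\[
\psi(\theta)\le k\Pr[\beta\ge k]\le k\bigl(4\theta(1-\theta)\bigr)^k\le4k\rho^{k-1}\theta .
\]
Since $\sqrt{2\pi}\int_0^\infty\theta(t)\,dt=1$, this range contributes at most $4k\rho^{k-1}$, which is below $0.005$ for large $k$.
\end{proof}

Next we use the orthogonality of $A$ and $A'$ to dispense with the index at the origin.

\begin{lemma}\label{lem:orth}
$H(T_A)+2k\log Q\ \ge\ H(T_A^+)+H(T_{A'}^+)$.
\end{lemma}

\begin{proof}
The left side is the price of $T_A$ together with one wire from the origin to each $e_j$, where the $j$-th wire carries a value $u_j\in I$. Let the origin keep only the vectors $u\in A+A'$. By orthogonality, each of them is uniquely $u=a^*+b$ with $a^*\in A$ and $b\in A'$. So the origin knows $(a^*,b)$, and $e_j$ knows $(a_j,u_j)$.

Use the weight $\|a^*\|^2$ at the origin and $a_j^2-2a_ju_j$ at $e_j$. Because $\langle a,b\rangle=0$, the total weight is $\|a-a^*\|^2$. In the part of weight zero, the origin holds $(a,b)\in A\times A'$, and $e_j$ holds $(a_j,a_j+b_j)$, which it relabels as $(a_j,b_j)$. This is $T_A^+\otimes T_{A'}^+$, and Claim~\ref{claim:degen} applies.
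\end{proof}

\begin{theorem}\label{thm:brk}
There is an absolute constant $c_0$ such that, if $k\ge c_0$ and $\log M\ge c_0k\log k$, then $\brk(T_A)\ge M^{\sqrt k/20}$.
\end{theorem}

\begin{proof}
Let $r=\brk(T_A)$, with decomposition $T_A=\sum_JT_J$. We bound $H(T_J)$ by the wire construction of \cite{OAI26}, as in \cite[Lemma 5.2]{Raz26b}. Let $y$ be the centroid of $\{e_j:j\in J\}$, and let $y'$ be the centroid of the remaining $e_j$. Join each $e_j$ to its centroid by a wire of dimension $Q$, and join $y$ to $y'$ by a wire of dimension $r$. Write $T_J=\sum_{i=1}^rP_i\otimes P_i'$ across $J$. At $y$, apply the linear functional whose value on the index $(i,(a_j)_{j\in J})$ is the corresponding entry of $P_i$. Do the same at $y'$ with $P_i'$. This turns the wires into $T_J$.

In a group of $b$ basis vectors, each is at distance $\sqrt{1-1/b}\le1-1/(2b)$ from the centroid. Also $\|y-y'\|^2=1/|J|+1/(2k-|J|)\le3/k$. Therefore
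\[
H(T_J)\le(2k-1)\log Q+\frac2{\sqrt k}\log r .
\]
There are at most $2^{2k}$ sets $J$. The standard bound on a maximum of Gaussians gives $\delta(\{e_1,\dots,e_{2k}\})=O(\sqrt{\log k})$. Combining (P4) with Lemmas~\ref{lem:plus} and~\ref{lem:orth},
\[
\Bigl(4k-\frac45\Bigr)\log M-2k\log Q\le H(T_A)\le(2k-1)\log Q+\frac2{\sqrt k}\log r+O\bigl(k\sqrt{\log k}\bigr).
\]
Since $\log Q=\log M+O(\log k)$, we obtain $\frac2{\sqrt k}\log r\ge\frac15\log M-O(k\log k)$. The right side is at least $\frac1{10}\log M$ if $c_0$ is large enough.
\end{proof}

\section{Truncation and counting parameters}

We now turn balanced rank into a circuit lower bound. The perturbations will live in the commutative ring
\[
\cR=\C[\epsilon_{j,\beta}:j\in[2k],\ \beta\in I]\big/\bigl(\epsilon_{j,\beta}\,\epsilon_{j,\beta'}:j\in[2k],\ \beta,\beta'\in I\bigr).
\]
It is the direct sum of the spaces $\cR_J\cong\bigotimes_{j\in J}\C^I$ for $J\subseteq[2k]$, where $\cR_J$ is spanned by the monomials with one variable from each block in $J$. Write $P_J$ for the component of $P\in\cR$ in $\cR_J$. It has degree $|J|$. Monomials of degree above $2k$ vanish in $\cR$.

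\begin{lemma}\label{lem:ideal}
Suppose that $P\in\cR$ is computed from arbitrary elements of degree at most $k$ by linear combinations and at most $L$ multiplications. Then $\brk(P_{[2k]})\le2L$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal generated by the components $U_J$, where $J$ is balanced and $U$ is one of the at most $2L$ operands of the multiplications. We show by induction along the computation that every component of degree above $k$ of every computed element lies in $\mathcal I$. This is clear for the inputs and for linear combinations. For a product and $|J|>k$, we have $(UV)_J=\sum_{J'\subseteq J}U_{J'}V_{J\setminus J'}$. In each term, one factor has degree above $k/2$. That factor is a generator if its degree is at most $k$, and otherwise it lies in $\mathcal I$ by induction.

Thus $P_{[2k]}\in\mathcal I$. Taking components, $P_{[2k]}=\sum_{J\text{ balanced}}\sum_UU_J\,h_{U,J}$ with $h_{U,J}\in\cR_{[2k]\setminus J}$. The inner sum has rank at most $2L$ across $J$.
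\end{proof}

Say that a polynomial map $\Gamma$ with rational coefficients has \emph{cost} at most $L$ if its coordinates can all be computed from its inputs and $1$ by rational linear combinations and at most $L$ multiplications. The following lemma is the main step.

\begin{lemma}\label{lem:elude}
Let the entries of $\zeta\in\C^\ell$ be algebraically independent over $\Q$. Let $W\subseteq A$, and let $\Gamma:\C^s\to\C^W$ have cost at most $L$, where $s<|W|$. If $(G_c(\zeta))_{c\in W}$ is in the image of $\Gamma$, then $\brk(T_A)\le2(L+|W|)$.
\end{lemma}

\begin{proof}
Choose $u\in\C^s$ with $\Gamma_c(u)=G_c(\zeta)$ for all $c\in W$, and let $\mathbb K=\Q(\zeta,u)$. The Jacobian $D\Gamma(u)$ is a $|W|\times s$ matrix over $\mathbb K$. So there is a nonzero $\lambda\in\mathbb K^W$ with $\lambda^{\mathsf T}D\Gamma(u)=0$. Scale it so that $\lambda_{c^*}=1$ for some $c^*\in W$.

\textbf{Perturbation.}
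We construct a ring homomorphism $\phi:\mathbb K\to\cR$ such that
\[
\phi(\zeta_{j,\alpha,\beta})=
\begin{cases}
\zeta_{j,\alpha,\beta}+\epsilon_{j,\beta}&\text{if }\alpha=c^*_j,\\
\zeta_{j,\alpha,\beta}&\text{otherwise.}
\end{cases}
\]
Complete $\zeta$ to a transcendence basis $(\zeta,\eta)$ of $\mathbb K$ over $\Q$, and let $\phi$ fix $\eta$. For $x\in\Q[\zeta,\eta]$, the constant term of $\phi(x)$ is $x$. So nonzero elements go to units, and $\phi$ extends to $\Q(\zeta,\eta)$. In characteristic zero, $\mathbb K$ is generated over this field by one element $\xi$, which is a simple root of its minimal polynomial. Apply $\phi$ to the coefficients of that polynomial. The $\epsilon_{j,\beta}$ generate a nilpotent ideal, so by Hensel's lemma the resulting polynomial has a root in $\cR$ with constant term $\xi$. Take this root as $\phi(\xi)$.

Put $U=\phi(u)$, $\Lambda=\phi(\lambda)$ and $\widetilde G_c=G_c(\phi(\zeta))$. Since $\Gamma$ and the $G_c$ have rational coefficients,
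\[
\Gamma_c(U)=\widetilde G_c,\qquad\Lambda^{\mathsf T}D\Gamma(U)=0,\qquad\Lambda_{c^*}=1 .
\]
The top component of $\widetilde G_{c^*}$ is $\sum_{a\in A}\prod_j\epsilon_{j,a_j}$, which is $T_A$. Any other $c\in W$ agrees with $c^*$ in fewer than $k$ coordinates, by Claim~\ref{claim:mds}. Hence $\widetilde G_c$ has degree less than $k$ for $c\neq c^*$.

\textbf{Truncation.}
Write $U=U'+U''$, where $U'$ collects the terms of degree at most $k$ in each entry. Define $\Lambda'$ and $\Lambda''$ in the same way. The product of any two entries of $U''$ is zero, so Taylor's formula gives the exact identity
\[
\Gamma(U)-\Gamma(U')=D\Gamma(U)\,U'' .
\]
The right side is annihilated by $\Lambda^{\mathsf T}$. It is also annihilated by $(\Lambda'')^{\mathsf T}$, because an entry of $\Lambda''$ times an entry of $U''$ is zero. So it is annihilated by $(\Lambda')^{\mathsf T}$. As $\Lambda'_{c^*}=1$, this says that
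\[
\widetilde G_{c^*}=\Gamma_{c^*}(U')+\sum_{c\ne c^*}\Lambda'_c\,\bigl(\Gamma_c(U')-\widetilde G_c\bigr).
\]
The entries of $U'$ and $\Lambda'$, and the $\widetilde G_c$ on the right, all have degree at most $k$. The right side is computed from them with at most $L+|W|$ multiplications. Lemma~\ref{lem:ideal} completes the proof.
\end{proof}

It remains to count the parameters of a circuit. This is the classical argument of Motzkin and Belaga, and of Paterson and Stockmeyer (see \cite{BCS97}). We also keep track of the cost.

\begin{lemma}\label{lem:count}
Let $n,d\ge2$ and $N=n^d$. There is a finite set $\mathcal G$ of polynomial maps with integer coefficients, each with fewer than $N$ inputs, outputs indexed by $[n]^d$, and cost at most $2N^3$, with the following property. Over any field, if $f$ has a circuit of size less than $N$, or a circuit with at most $n^{d/2}-n$ product gates, then the vector of degree $d$ coefficients of $f$ lies in the image of a map in $\mathcal G$.
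\end{lemma}

\begin{proof}
There are fewer than $2N$ words of length at most $d$, and $d+1\le N$. The coefficient of such a word in a product is obtained from coefficients of the two factors with at most $d+1$ multiplications.

\textbf{Small size.}
Going up the circuit, we write the value of each vertex $v$ as a scalar times a polynomial $\tilde v$. At a leaf, $\tilde v$ is a variable or $1$. At a product gate with inputs $a,b$, take $\tilde v=\tilde a\tilde b$. A sum gate computes $\alpha\tilde a+\beta\tilde b$ for some scalars $\alpha,\beta$. If $\alpha\ne0$, take $\tilde v=\tilde a+u_v\tilde b$ with $u_v=\beta/\alpha$. Otherwise take $\tilde v=\tilde b$.

The parameters are the $u_v$ and the scalar at the output. There are at most $N-2$ sum gates, so there are fewer than $N$ parameters. Treat them as indeterminates, and compute the coefficients of all words of length at most $d$ in every $\tilde v$. Including the final scaling, this costs at most $N\cdot2N\cdot(d+1)\le2N^3$. Only finitely many maps arise in this way.

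\textbf{Few product gates.}
Let the product gates, in topological order, multiply $a_i$ by $b_i$ for $i=1,\dots,S$. Let $a_i^+,b_i^+$ be these operands without their constant terms, and put $q_i=a_i^+b_i^+$. The product $a_ib_i$ is a linear combination of $1,a_i^+,b_i^+,q_i$. By induction, $a_i^+$ and $b_i^+$ are linear combinations of $x_1,\dots,x_n,q_1,\dots,q_{i-1}$. Likewise, the nonconstant part of $f$ is a linear combination of $x_1,\dots,x_n,q_1,\dots,q_S$. Take the coefficients of these combinations as parameters. Their number is
\[
s=\sum_{i=1}^S2(n+i-1)+n+S=S^2+2nS+n<(S+n)^2\le N .
\]
Computing word by word as before costs at most $2N\bigl(s+S(d+1)\bigr)\le2N(N+N^{3/2})\le2N^3$. There is one map for each value of $S$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n,d\ge2$ and $N=n^d$, and let the entries of $\zeta\in\C^\ell$ be algebraically independent over $\Q$. Every circuit for $f^\zeta_{n,d}$ over $\C$ has size at least $n^d$ and has more than $n^{d/2}-n$ product gates. Moreover, $f^\zeta_{n,d}$ is $t$-definable for
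\[
t=\mathrm{poly}(n)\cdot2^{O((\log N)^{2/3}(\log\log N)^{1/3})}.
\]
\end{theorem}

\begin{proof}
If either lower bound fails, then by Lemma~\ref{lem:count} the vector $(G_{c(w)}(\zeta))_w$ is in the image of a map in $\mathcal G$. Lemma~\ref{lem:elude}, with $W=\{c(w):w\in[n]^d\}$, gives $\brk(T_A)\le4N^3+2N<N^5$. This contradicts Theorem~\ref{thm:brk} and \eqref{eq:param}. The last statement follows from Lemma~\ref{lem:definable}, \eqref{eq:M} and $d\le\log N$.
\end{proof}

A concrete choice for the entries of $\zeta$ is $\exp(2^{i/\ell})$ for $0\le i<\ell$. The exponents are algebraic and linearly independent over $\Q$, so these numbers are algebraically independent by the Lindemann--Weierstrass theorem.

\begin{remark}
Give the monomial of $\Pal_{n,d}$ indexed by $w$ the coefficient $G_{c(w)}(\zeta)$. Setting all $y_i$ to $1$ yields $f^\zeta_{n,d}$. So this reweighting raises the complexity of the palindrome polynomial from $\Theta(nd)$ to at least $n^d$, its number of monomials.
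\end{remark}

\section{Reducing to integer constants}\label{sec:integer}

Transcendental numbers are not essential to the construction.

\begin{theorem}\label{thm:integer}
For all $n,d\ge2$ there is $z\in\Z^\ell$ such that $f^z_{n,d}$ satisfies the conclusions of Theorem~\ref{thm:main} over every field of characteristic zero.
\end{theorem}

\begin{proof}
Call $z\in\C^\ell$ bad if $(G_{c(w)}(z))_w$ is in the image of a map in $\mathcal G$. By quantifier elimination for algebraically closed fields, the bad points form a finite union of sets, each defined by polynomial equations and inequations over $\Q$. A nonempty set of this kind with no nontrivial equation contains every point with algebraically independent entries. The proof of Theorem~\ref{thm:main} shows that such points are not bad. So the bad points lie in a hypersurface, and some $z\in\Z^\ell$ is not bad.

For this $z$ and each $\Gamma\in\mathcal G$, the system $\Gamma(u)=(G_{c(w)}(z))_w$ has rational coefficients and no complex solution. By the Nullstellensatz it has no solution in any field containing $\Q$. Lemmas~\ref{lem:count} and~\ref{lem:definable} now give the conclusions.
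\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $f_n=f^z_{n,d}$ from Theorem~\ref{thm:integer}. The assumption on $d$ gives $\log N=O((\log n)^{3/2}(\log\log n)^{-1/2})$. Hence $(\log N)^{2/3}(\log\log N)^{1/3}=O(\log n)$, and $f_n$ is $\mathrm{poly}(n)$-definable.
\end{proof}

\section{On functional lower bounds and higher degrees}\label{sec:higher}

Let $R$ be the free $\F$-algebra on $n$ generators. Raz \cite[Theorem 2]{Raz26a} considers circuits with constants from $R$ that compute a polynomial $f\in\F\langle x_1,\dots,x_n\rangle$ as a function $R^n\to R$. He shows that replacing each constant by its constant term gives a noncommutative circuit for $f$ over $\F$. Our bounds therefore transfer unchanged.

\begin{corollary}
Let $f_n$ be as in Theorem~\ref{thm:intro}. A fan-in 2 circuit over $R$ for the function $f_n:R^n\to R$ has size at least $n^d$ and more than $n^{d/2}-n$ product gates. \hfill$\square$
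\end{corollary}

Finally we prove the implication mentioned in the introduction. For a homogeneous noncommutative polynomial $f$, let $\bar f$ be the commutative polynomial obtained by replacing $x_i$ in position $j$ with a new variable $x_{j,i}$.

\begin{lemma}
Fix $0<\varepsilon<\frac12$, and let $n$ and $d$ be large enough in terms of $\varepsilon$. If a homogeneous $f$ of degree $d$ requires noncommutative circuits of size $n^{(1/2+\varepsilon)d}$, then $\bar f$ requires commutative circuits of size $n^{\Omega(\varepsilon^2d)}$.
\end{lemma}

\begin{proof}
Let $\bar f$ have a circuit of size $s$, and put $t=\lfloor\varepsilon d/2\rfloor$. By depth reduction \cite{Tav15}, $\bar f$ is a sum of $(sd)^{O(d/t)}$ products, each of $O(d/t)$ homogeneous polynomials of degree at most $t$. Keep only the monomials with one variable from each position. This writes the coefficient tensor of $f$ as a sum of $(sd)^{O(1/\varepsilon)}O(1/\varepsilon)^d$ products of tensors on disjoint groups of at most $t$ positions.

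Each such product is computed by a branching program that reads the word from left to right. For each group, the program stores the letters read so far, as long as they make up at most half of the group. At the step that passes the half, it guesses the remaining letters of the group and multiplies by the corresponding tensor entry. From then on it stores and checks only the guessed letters that are still unread. Each layer has at most $n^{d/2}$ states, and each state has at most $n^t$ outgoing edges. This gives a circuit of size $O(dn^{d/2+t})$. Hence
\[
n^{(1/2+\varepsilon)d}\le(sd)^{O(1/\varepsilon)}\,O(1/\varepsilon)^d\,n^{(1+\varepsilon)d/2},
\]
and the bound on $s$ follows.
\end{proof}

\end{document}
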